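\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Self-shrinkers with parallel principal normal]
{Self-shrinkers with parallel principal normal:\\
a short proof of Smoczyk's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoczyk showed that a compact self-shrinker $M^m\subset\R^n$, $m\ge2$, lies
in a sphere exactly when its mean curvature vector $H$ has no zeros and the
principal normal $\nu=H/|H|$ is parallel in the normal bundle. We give a short
proof that uses neither Simons' identity nor the curvature of the normal
bundle, and has no case distinction. Bochner's formula for the components of
$\nu$ and one integration show that $\langle\nu,A\rangle/|H|$ is a parallel
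tensor. The theorem follows by inspecting this tensor at a point farthest from
the origin. The method also gives a short proof of the known classification of
properly immersed self-shrinkers of this type.
\end{abstract}

\subjclass[2020]{Primary 53E10; Secondary 53C42}
\maketitle

\section{Introduction}

Let $M$ be a smooth $m$-manifold without boundary. An immersion $F:M\to\R^n$
is a \emph{self-shrinker} if its mean curvature vector and the normal part of
its position vector are related by
\begin{equation}\label{shrinker}
H=-F^\perp .
\end{equation}
Such a submanifold contracts by dilations under the mean curvature flow, and
Huisken \cite{Hui90} showed that these solutions model the singularities of
type~1.

The planar solutions of \eqref{shrinker} were determined by Abresch and Langer
\cite{AL86}. We call those with nonzero curvature, the circle included,
Abresch--Langer curves. For $m\ge2$, the only compact self-shrinking
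hypersurface with positive mean curvature is the round sphere \cite{Hui90}. In
higher codimension the condition $H\neq0$ is much less restrictive. It holds
for all minimal submanifolds of $S^{n-1}(\sqrt m)$, but also for all products
of Abresch--Langer curves.

Call $M$ \emph{spherical} if $F(M)$ lies in some sphere. Smoczyk
\cite[Theorem 1.1]{Smo05} characterized this property by means of the
\emph{principal normal} $\nu=H/|H|$. Our aim is a simpler proof of his result.

\begin{theorem}[Smoczyk]\label{thmA}
A compact self-shrinker $F:M^m\to\R^n$ with $m\ge2$ is spherical if and only
if $H$ vanishes nowhere and $\nabla^\perp\nu=0$. In that case $F$ is a minimal
immersion into $S^{n-1}(\sqrt m)$.
\end{theorem}

Let $A$ be the second fundamental form, and put $B=\langle\nu,A\rangle$ and
$S=B/|H|$. The original proof derives an elliptic equation for $|S|^2$ from
Simons' identity in arbitrary codimension, using Ricci's equation to remove
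the commutator terms. The maximum principle then leaves two cases: $|H|$ is
constant, or $B$ has rank one somewhere. A separate integral identity excludes
the second case, and another use of the maximum principle settles the first.
Li and Wei \cite{LW14}, following Colding and Minicozzi \cite{CM12}, and
recently Impera, Rimoldi and Ruatta \cite{IRR26} work with $|B|$ and Kato's
inequality. They too start from Simons' identity and Ricci's equation.

We replace most of this by two observations. First, $|B|^2$ is the energy
density of the map $\nu:M\to\R^n$, so its Laplacian is given by Bochner's
formula for \emph{functions}. The full second fundamental form enters that
formula through a single expression, which appears twice with opposite signs.
Second, the resulting identity says that the tensor $S$ is parallel, so its
rank can be read off at any one point. At a maximum of $|F|$ it is positive
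definite, and the case of rank one never arises.

\medskip\noindent
{\bf Remarks.}
{\it
\begin{itemize}
\item The use of a scale invariant quotient together with the Codazzi equation
goes back to Huisken, and the choice of $|S|^2$ is Smoczyk's. Relation
\eqref{AB} below is part of his Lemma 3.1 and is obtained in the same way. Our
Lemma \ref{key} is his Lemma 3.3 in divergence form, and \eqref{normB} appears
in \cite{LW14,IRR26}. We prove all of these. What we contribute is the shorter
way to Lemma \ref{key} and from there to the theorem.
\item Bochner's formula for harmonic maps is due to Eells and Sampson
\cite{ES64}, and applying it to the Gauss map of a hypersurface is a familiar
device. Ding, Xin and Yang \cite{DXY16} showed that the Gauss map of a
self-shrinker into the Grassmannian is weighted harmonic. We use the
sphere-valued map $\nu$ in its place. For hypersurfaces, \eqref{ric} can be
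found in \cite{Rim14}. Convexity at a farthest point is classical.
\end{itemize}
}

\medskip
Smoczyk also treated complete self-shrinkers of uniformly bounded geometry
\cite[Theorem 1.2]{Smo05}. Li and Wei assumed instead polynomial volume growth
and a bound on $|A|^2-|B|^2$, and Impera, Rimoldi and Ruatta assumed only that
the immersion is proper. Our argument gives this last version with little
extra work.

\begin{theorem}[\cite{IRR26}]\label{thmB}
Let $F:M^m\to\R^n$ be a connected, properly immersed self-shrinker on which
$H$ vanishes nowhere and $\nabla^\perp\nu=0$. Then $B$ has constant rank
$r\ge1$ and, after a rotation,
\[
M=N^r\times\R^{m-r}\longrightarrow\R^{n-m+r}\times\R^{m-r}.
\]
Here $N$ is an Abresch--Langer curve if $r=1$, and is minimally immersed in
$S^{n-m+r-1}(\sqrt r)$ if $r\ge2$.
\end{theorem}

\noindent
{\bf Remark.}
{\it Theorem \ref{thmB} needs no curvature bound. It makes no claim about
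non-proper immersions of bounded geometry, which the wording of
\cite[Theorem 1.2]{Smo05} allows.}

\medskip
Section \ref{sec2} fixes notation and states the three textbook formulas that
we use. All computations for Theorem \ref{thmA} are in Section \ref{sec3}, and
its proof is completed in Section \ref{sec4}. Section \ref{sec5} is needed only
for Theorem \ref{thmB}.

\section{Geometry of submanifolds}\label{sec2}

We identify tangent vectors with their images under $dF$, work in a local
orthonormal frame $e_1,\dots,e_m$, and sum over repeated indices. Subscripts
on a scalar or $\R^n$-valued function denote covariant derivatives. Thus
$F_i=e_i$, $F_{ij}=A_{ij}$ and $\Delta F=H$. With
$Q_{ij}=\langle A_{ik},A_{jk}\rangle$ we have
\begin{gather}
\Ric_{ij}=\langle H,A_{ij}\rangle-Q_{ij},\tag{Gauss}\\
\nabla^\perp_kA_{ij}=\nabla^\perp_iA_{kj}.\tag{Codazzi}
\end{gather}
Put $X=F^\top=\frac12\nabla|F|^2$, with components $X_j=\langle F,e_j\rangle$,
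and let $\rho=e^{-|F|^2/2}$. As in \cite{CM12} we use the drift Laplacian
\[
\cL u=\Delta u-X_ju_j=\rho^{-1}\Div(\rho\nabla u).
\]
Substituting $\Delta u=\cL u+X_ju_j$ in Bochner's formula
\[
\tfrac12\Delta|\nabla u|^2
=|\nabla^2u|^2+\langle\nabla\Delta u,\nabla u\rangle+\Ric(\nabla u,\nabla u)
\]
gives its usual weighted form
\begin{equation}\label{bochner}
\tfrac12\cL|\nabla u|^2=|\nabla^2u|^2+\langle\nabla\cL u,\nabla u\rangle
+(\Ric_{ij}+\nabla_iX_j)\langle u_i,u_j\rangle .
\end{equation}
By summing over components, \eqref{bochner} holds for maps $u:M\to\R^n$ too.

\section{Self-similar solutions with parallel principal normal}\label{sec3}

We begin with the elementary half of Theorem \ref{thmA}.

\begin{lemma}\label{easy}
A self-shrinker is spherical if and only if $X=0$. It is then minimal in
$S^{n-1}(\sqrt m)$, $H$ vanishes nowhere, and $\nabla^\perp\nu=0$.
\end{lemma}

\begin{proof}
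If $|F-c|$ is constant for some $c\in\R^n$, then $F-c$ is normal and
$0=\frac12\Delta|F-c|^2=m-\langle F,F-c\rangle$. Hence
$|F|^2=2m-|F-c|^2+|c|^2$ is constant and $X=0$. Conversely, if $X=0$, then
$H=-F$ and $0=\frac12\Delta|F|^2=m-|F|^2$. So $F$ maps into
$S^{n-1}(\sqrt m)$, $H$ is normal to this sphere, and $\nu=-F/\sqrt m$ has
tangential derivative.
\end{proof}

For the rest of this section, $F$ is a self-shrinker with $h:=|H|>0$ and
$\nabla^\perp\nu=0$. We regard $B_{ij}=\langle\nu,A_{ij}\rangle$ and $S=B/h$
also as symmetric endomorphisms of $TM$. Because $\nu$ is parallel,
\begin{equation}\label{dnu}
\nu_i=-B_{ij}e_j,\qquad \nu_{ik}=-(\nabla_kB_{ij})e_j-B_{ij}A_{jk},
\end{equation}
and the Codazzi equation gives
\begin{equation}\label{cod}
\nabla_kB_{ij}=\nabla_iB_{kj},\qquad \nabla_iB_{ij}=h_j,\qquad
\nabla_i^\perp A_{ij}=h_j\nu .
\end{equation}
Equation \eqref{shrinker} reads $F=X-h\nu$. The tangential and normal parts of
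its derivative are
\begin{align}
\nabla_iX_j&=\delta_{ij}-hB_{ij},\label{tan}\\
X_jA_{ij}&=h_i\nu,\qquad\text{so that}\quad BX=\nabla h.\label{nor}
\end{align}
Adding the Gauss equation to \eqref{tan}, we get
\begin{equation}\label{ric}
\Ric_{ij}+\nabla_iX_j=\delta_{ij}-Q_{ij}.
\end{equation}

\begin{lemma}\label{jacobi}
$\cL h=(1-|B|^2)h$ and $\cL\nu=-|B|^2\nu$.
\end{lemma}

\begin{proof}
Apply $\nabla_i^\perp$ to \eqref{nor}. By \eqref{tan} and \eqref{cod},
\[
h\nu-hB_{ij}A_{ij}+X_jh_j\,\nu=(\Delta h)\,\nu .
\]
The $\nu$-component of this equation is the first claim. The equation also
shows that $B_{ij}A_{ij}$ is a multiple of $\nu$, so
\begin{equation}\label{AB}
B_{ij}A_{ij}=|B|^2\nu .
\end{equation}
The trace of \eqref{dnu} is therefore $\Delta\nu=-\nabla h-|B|^2\nu$. Since
$X_i\nu_i=-BX=-\nabla h$, the second claim follows.
\end{proof}

\begin{lemma}\label{key}
$\Div\bigl(\rho h^2\nabla|S|^2\bigr)=2\rho h^2|\nabla S|^2$.
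\end{lemma}

\begin{proof}
Take $u=\nu$ in \eqref{bochner}. We have
$\langle\nu_i,\nu_j\rangle=(B^2)_{ij}$ and $\langle\nu,\nu_i\rangle=0$. By
\eqref{dnu}, Lemma \ref{jacobi} and \eqref{ric}, the three terms on the right
are
\begin{align*}
|\nabla^2\nu|^2&=|\nabla B|^2+\langle Q,B^2\rangle,\\
\langle\nabla\cL\nu,\nabla\nu\rangle&=-|B|^4,\\
(\delta_{ij}-Q_{ij})\langle\nu_i,\nu_j\rangle&=|B|^2-\langle Q,B^2\rangle .
\end{align*}
The terms with $Q$ cancel, leaving
\begin{equation}\label{normB}
\tfrac12\cL|B|^2=|\nabla B|^2+(1-|B|^2)|B|^2
=|\nabla B|^2+|B|^2\,\frac{\cL h}{h}.
\end{equation}
Since $h^2\nabla|S|^2=\nabla|B|^2-2|B|^2\nabla h/h$, it follows that
\begin{align*}
\frac1{2\rho}\Div\bigl(\rho h^2\nabla|S|^2\bigr)
&=\tfrac12\cL|B|^2-|B|^2\frac{\cL h}{h}
-\frac{\langle\nabla|B|^2,\nabla h\rangle}{h}+|B|^2\frac{|\nabla h|^2}{h^2}\\
&=\Bigl|\nabla B-\frac{\nabla h}{h}\otimes B\Bigr|^2=h^2|\nabla S|^2 .
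\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{rigid}
If $m\ge2$ and $S$ is parallel and invertible, then $X=0$.
\end{lemma}

\begin{proof}
For $B=hS$ with $\nabla S=0$, the first equation in \eqref{cod} says
$dh(Y)\,SZ=dh(Z)\,SY$ for all tangent vectors $Y,Z$. Given $Y\ne0$, choose $Z$
linearly independent of $Y$. Then $SY$ and $SZ$ are independent, so $dh(Y)=0$.
Now \eqref{nor} gives $X=B^{-1}\nabla h=0$.
\end{proof}

\section{The compact case}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{easy} it remains to show that $h>0$ and $\nabla^\perp\nu=0$
imply $X=0$. For this we may assume that $M$ is connected. Integrating Lemma
\ref{key} over $M$ gives $\nabla S=0$. By \eqref{tan} the Hessian of
$\frac12|F|^2$ is $\delta_{ij}-h^2S_{ij}$, so $S$ is positive definite at a
maximum point of $|F|$. Being parallel, $S$ is invertible everywhere, and
Lemma \ref{rigid} gives $X=0$.
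\end{proof}

\section{The properly immersed case}\label{sec5}

Let $F$ be as in Theorem \ref{thmB}. We first integrate Lemma \ref{key} against
a cutoff function. This requires two known facts, whose short proofs we
include: the finiteness of the Gaussian volume \cite{DX13,CZ13} and the
stability inequality of \cite{CM12,LW14}.

\begin{lemma}\label{parallel}
The tensor $S$ is parallel.
\end{lemma}

\begin{proof}
Let $\eta=\chi(|F|/R)$, where $\chi$ is smooth and nonincreasing, equal to $1$
on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\eta$ has compact support,
$|\nabla\eta|\le C/R$ and $\langle\nabla\eta,X\rangle\le0$. By \eqref{tan},
$\Div(\rho X)=(m-|F|^2)\rho$, so $\int\eta\,(m-|F|^2)\rho\ge0$. Hence
\[
\int\eta\rho\le\int\eta\,(m+1-|F|^2)\rho
\le(m+1)\int_{\{|F|^2\le m+1\}}\rho ,
\]
and letting $R\to\infty$ shows that $\int\rho<\infty$. Next, multiply the
equation for $h$ in Lemma \ref{jacobi} by $\eta^2\rho/h$ and integrate by
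parts:
\[
\int\eta^2(|B|^2-1)\rho
=\int\Bigl(2\eta\frac{\langle\nabla\eta,\nabla h\rangle}{h}
-\eta^2\frac{|\nabla h|^2}{h^2}\Bigr)\rho\le\int|\nabla\eta|^2\rho .
\]
Thus $\int|B|^2\rho<\infty$. Finally, Lemma \ref{key} gives
\[
\int\eta^2h^2|\nabla S|^2\rho
=-\int\eta h^2\langle\nabla\eta,\nabla|S|^2\rangle\rho
\le2\int\eta h|\nabla S|\,|B|\,|\nabla\eta|\,\rho .
\]
By the Cauchy--Schwarz inequality the left side is at most
$4C^2R^{-2}\int|B|^2\rho$. Let $R\to\infty$.
\end{proof}

To split off the kernel of $S$ we follow the flow of $X$ backwards, as Smoczyk
does. Properness takes the place of his curvature bound.

\begin{proof}[Proof of Theorem \ref{thmB}]
The tensor $S$ is parallel and has trace $1$. So it has constant rank $r\ge1$,
and the orthogonal projection $\pi$ onto $K=\ker S$ is parallel. Let $Z\in K$.
By \eqref{tan} and \eqref{nor},
\[
\nabla_ZX=Z,\qquad dh(Z)=\langle X,BZ\rangle=0,\qquad
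\nabla_Z\nabla h=\nabla_Z(hSX)=0 .
\]
Differentiating \eqref{nor} in the direction $Z$ and using the Codazzi
equation, we find
\[
(\nabla_X^\perp A)(Z,\cdot)=-A(Z,\cdot).
\]
So $f=|A(\pi\,\cdot,\cdot)|^2$ satisfies $df(X)=-2f$. Along an integral curve
$\gamma$ of $-X$ the function $|F|$ does not increase. By properness, $\gamma$
exists for all $t\ge0$ and stays in a compact set. As
$f(\gamma(t))=e^{2t}f(\gamma(0))$, we must have $f=0$.

For a section $Z$ of $K$, the euclidean derivative $\nabla_YZ+A(Y,Z)$ therefore
lies in $K$. Hence $K$ is a fixed linear subspace $V\subset\R^n$. Each $v\in V$
is a tangent vector field on $M$ whose flow changes $F$ to $F+tv$. This flow is
complete by properness, and we write $\phi_v$ for its time-one map. The
$V$-component of $F$ is a submersion, so $N=F^{-1}(V^\perp)$ is a submanifold
with $TN=K^\perp$. The map
\[
N\times V\to M,\qquad(q,v)\mapsto\phi_v(q),
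\]
has the smooth inverse $p\mapsto(\phi_{-v}(p),v)$, where $v$ is the
$V$-component of $F(p)$. Since $F(\phi_v(q))=F(q)+v$, this is the required
splitting.

The factor $N\to V^\perp$ is a connected self-shrinker with the same $H$ and
$\nu$, and its tensor $S$ is parallel and invertible. If $r\ge2$, Lemmas
\ref{rigid} and \ref{easy} show that $N$ is minimal in the sphere of radius
$\sqrt r$. If $r=1$, then $F''=-F+\langle F,F'\rangle F'$ in arclength. For $w$
orthogonal to $F(0)$ and $F'(0)$, the function $\langle F,w\rangle$ solves a
homogeneous linear equation with zero initial data, and so vanishes. Thus $N$
lies in a plane through the origin and is an Abresch--Langer curve.
\end{proof}

\end{document}
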